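\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\fdif}{\partial_t^{\alpha}}
\newcommand{\sumij}{\sum_{i,j=1}^n}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the maximum principle]{A short proof of the maximum principle for a time-fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the weak maximum principle for the equation
$$
\fdif u = \sumij \partial_i(a_{ij}(x)\partial_j u) + c(x)u + F(x,t)
$$
with a Caputo derivative of order $\alpha\in(0,1)$, zero Dirichlet boundary values, and a coefficient $c$ of arbitrary sign: non-negative $L^2$ data produce a non-negative weak solution. The proof has two steps. First, the solution is mollified in time. Second, the mollified equation is tested with the negative part of its solution at a single moment, the one at which the exponentially weighted $L^2$-norm of that part is largest. No regularity theory, special functions, fixed point theorem, or Gronwall inequality is needed. Monotonicity of the solution in the data and in $c$ follows at once.
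\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Diffusion equations with a fractional time derivative are standard models of anomalous transport (see the survey \cite{Met}). As in the parabolic case, much of their qualitative theory rests on the maximum principle. For classical solutions and a zeroth-order coefficient $c\le 0$, this principle is due to Luchko \cite{L}. For weak solutions, under the same sign condition, it was obtained by Zacher \cite{Z08}.

Luchko and Yamamoto \cite{LY} proved that the weak solution with non-negative $L^2$ data is non-negative whatever the sign of $c$. They begin with $c<0$ and smooth data, and use an eigenfunction expansion and estimates of the Mittag-Leffler functions to show that the result of \cite{L} applies. They then approximate the data, and finally remove the sign condition by a fixed point iteration.

Three other approaches should be mentioned. The comparison principle of Vergara and Zacher \cite[Theorem 3.3]{VZ17} contains the same result and allows time-dependent coefficients. It is based on an energy method in which the fractional derivative is replaced by its Yosida approximations. One needs the positivity and monotonicity of the approximating kernels, an identity that substitutes for the chain rule, and a Gronwall-type argument (see \cite{Z19} for an overview). Positivity can also be deduced by subordination (see, e.g., \cite{B}), from the parabolic maximum principle and the positivity of a kernel of Wright type. The most elementary proof known to us is that of Kopteva \cite{K}, who looks at a maximum of $e^{-\lambda t}u(x,t)$ over $x$ and $t$. Its version for weak solutions uses test functions concentrated near the supremum and a further limit process. It also requires $u$ to be continuous on $[0,T]$, and locally Lipschitz on $(0,T]$, with values in $L^\infty(\Omega)$. Solutions with $L^2$ data do not have this regularity in general.

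Here we prove the theorem of \cite{LY} in full, for the equation
$$
\fdif u = \sumij \partial_i(a_{ij}(x)\partial_j u) + c(x)u + F(x,t),\quad x\in\Omega\subset\mathbb{R}^n,\ 0<t<T,
$$
in less than a page. The idea is to maximize $e^{-\lambda t}\|u(t)^-\|_{L^2(\Omega)}$, where $u^-$ is the negative part of $u$, over $t$ alone. This requires neither boundedness nor continuity in $x$. The smoothness in $t$ that it does require is supplied by an ordinary mollifier, which also absorbs the initial value. Apart from basic properties of convolutions, the only fact we quote in the proof is the formula for the gradient of the negative part of a Sobolev function.

The individual devices are known. Integration by parts at an extremal time goes back to \cite{L}, and its combination with the weight $e^{-\lambda t}$ and the constant $\lambda^\alpha$ is from \cite{K}, the work closest to ours. Inequalities for the fractional derivative of an $L^2$-norm appear in \cite{VZ15} and \cite{K2}. Testing with the negative part is Stampacchia's truncation method, and averaging in time is used for fractional equations in, e.g., \cite{Z08} and \cite{Al}. Our contribution is the way they are combined, which we have not seen elsewhere.

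Section \ref{sec2} fixes the notion of solution and states the results. Section \ref{sec3} contains the key lemma, which concerns supersolutions that are smooth in time. The results are derived from it in Section \ref{sec4}, and the last section describes the scope of the method.

\section{Problem formulation and main results}\label{sec2}

Let $0<\alpha<1$, $T>0$, and let $\Omega\subset\mathbb{R}^n$ be a bounded domain. We study the problem
\begin{align}
&\fdif u = \sumij \partial_i(a_{ij}(x)\partial_j u) + c(x)u + F(x,t), && x\in\Omega,\ 0<t<T, \label{eq}\\
&u(x,t)=0, && x\in\partial\Omega,\ 0<t<T, \label{bc}\\
&u(x,0)=a(x), && x\in\Omega. \label{ic}
\end{align}
All functions are real-valued. We assume that $a_{ij},c\in L^\infty(\Omega)$ and that $\sumij a_{ij}(x)\xi_i\xi_j\ge 0$ for almost all $x\in\Omega$ and all $\xi\in\mathbb{R}^n$. This includes the setting of \cite{LY}, where $\partial\Omega$ is smooth, $a_{ij}=a_{ji}\in C^1(\overline\Omega)$ are uniformly elliptic, and $c\in C(\overline\Omega)$.

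We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and $u(t)$ for $u(\cdot,t)$. The bounded operator $A:H^1_0(\Omega)\to H^{-1}(\Omega)$ is given by
$$
\langle Aw,\phi\rangle=\int_\Omega\Big(\sumij a_{ij}\,\partial_jw\,\partial_i\phi-c\,w\phi\Big)dx .
$$
Further, we put
$$
(f*g)(t)=\int_0^t f(s)g(t-s)\,ds,\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad J^\alpha g=\frac{t^{\alpha-1}}{\Gamma(\alpha)}*g .
$$
Thus the Caputo derivative of a smooth function $v$ is $\fdif v=k*v'$, and $k*J^\alpha g=1*g$.

We use the equation in integrated form. A function $u\in L^1(0,T;L^2(\Omega))$ is called a \emph{weak solution} of \eqref{eq}--\eqref{ic} if $1*u\in L^1(0,T;H^1_0(\Omega))$ and
\begin{equation}\label{weak}
k*(u-a)+A(1*u)=1*F\qquad\text{in } L^1(0,T;H^{-1}(\Omega)).
\end{equation}
The solutions considered in \cite{LY} are of this kind. There $u\in L^2(0,T;H^2(\Omega)\cap H^1_0(\Omega))$, and $\fdif$ is the extension of the Caputo derivative to a fractional Sobolev space, applied to $u-a$. This extension is the inverse of $J^\alpha$ \cite[Section 3]{GLY}. The equation therefore reads $u-a=J^\alpha(F-Au)$, and convolution with $k$ gives \eqref{weak}.

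The following statement contains the main theorem of \cite{LY}, in which $F\in L^2(\Omega\times(0,T))$.

\begin{theorem}\label{t1}
Let $a\in L^2(\Omega)$ and $F\in L^1(0,T;L^2(\Omega))$ be non-negative almost everywhere. Then every weak solution $u$ of \eqref{eq}--\eqref{ic} satisfies $u\ge 0$ almost everywhere in $\Omega\times(0,T)$.
\end{theorem}

In particular, there is at most one weak solution for given data. The two comparison results of \cite{LY} follow as well.

\begin{corollary}\label{c1}
Let $u$ and $\tilde u$ be weak solutions corresponding to $(a,F,c)$ and $(\tilde a,\tilde F,\tilde c)$, with the same $a_{ij}$. Assume that $a\ge\tilde a$, $F\ge\tilde F$, and one of the following:
\begin{itemize}
\item[(i)] $c=\tilde c$;
\item[(ii)] $c\ge\tilde c$, $\tilde a\ge0$, and $\tilde F\ge0$.
\end{itemize}
Then $u\ge\tilde u$ almost everywhere in $\Omega\times(0,T)$.
\end{corollary}

\begin{remark}\label{r1}
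In \cite{LY} the solution is also represented by an eigenfunction series. For $\alpha>1/2$ and $a$ merely in $L^2(\Omega)$, this series need not belong to $L^2(0,T;H^2(\Omega))$. We check that it satisfies \eqref{weak} in any case, so that Theorem \ref{t1} covers both descriptions of the solution. This remark is not used in the proofs.

In the setting of \cite{LY}, take $\sigma\ge0$ with $c-\sigma<0$ on $\overline\Omega$. Let $\{\varphi_m\}$ be an orthonormal basis of eigenfunctions of $A+\sigma$, with eigenvalues $\mu_m>0$, and put $G=F+\sigma u$. Formulas (3.5) and (4.2) of \cite{LY} state that the Fourier coefficients of $u\in L^1(0,T;L^2(\Omega))$, $a$, and $G$ are related by
\begin{align*}
u_m&=E_{\alpha,1}(-\mu_mt^\alpha)a_m+\big(t^{\alpha-1}E_{\alpha,\alpha}(-\mu_mt^\alpha)\big)*G_m\\
&=\sum_{j=0}^\infty(-\mu_mJ^\alpha)^j(a_m+J^\alpha G_m),
\end{align*}
where $E_{\alpha,\beta}(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+\beta)$. Hence $u_m-a_m=J^\alpha(G_m-\mu_mu_m)$ for every $m$. Convolution with $k$ yields
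$$
1*u=(A+\sigma)^{-1}\big(1*G-k*(u-a)\big)\in L^1(0,T;H^1_0(\Omega)),
$$
which is \eqref{weak}.
\end{remark}

\section{Smooth supersolutions and their sign}\label{sec3}

Let $M=\|c\|_{L^\infty(\Omega)}$ and $w^-=\max\{-w,0\}$. If $w\in H^1_0(\Omega)$, then $w^-\in H^1_0(\Omega)$ and $\nabla w^-=-\mathbf{1}_{\{w<0\}}\nabla w$ (see \cite[Sections 7.4 and 8.1]{GT}). Consequently,
\begin{equation}\label{neg}
\langle Aw,w^-\rangle=-\langle Aw^-,w^-\rangle\le M\|w^-\|^2 .
\end{equation}

\begin{lemma}\label{l1}
Let $v\in C^1((-\infty,T];H^1_0(\Omega))$ vanish for $t\le0$, and suppose that
\begin{equation}\label{super}
\big((k*v')(t),\phi\big)+\langle Av(t),\phi\rangle\ge0
\end{equation}
for all $t\in[0,T]$ and all non-negative $\phi\in H^1_0(\Omega)$. Then $v(t)\ge0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ with $\lambda^\alpha>M$. Let $t_0$ be a point at which the continuous function $e^{-\lambda t}\|v(t)^-\|$ attains its maximum over $[0,T]$, and put $\phi=v(t_0)^-$. It suffices to show that $\phi=0$.

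By the choice of $t_0$, we have $\|v(t_0-s)^-\|\le e^{-\lambda s}\|\phi\|$ for all $s\ge0$. Since $v\ge-v^-$ and $\phi\ge0$, the Cauchy--Schwarz inequality gives
$$
q(s):=\big(v(t_0-s),\phi\big)+e^{-\lambda s}\|\phi\|^2\ge0,\qquad s\ge0 .
$$
The function $q$ is of class $C^1$, vanishes at $s=0$, and decays exponentially, so $kq$ tends to zero at $0$ and at $\infty$. Using $k'\le0$ and $\int_0^\infty k(s)\lambda e^{-\lambda s}\,ds=\lambda^\alpha$, we integrate by parts and obtain
\begin{equation}\label{time}
0\le-\int_0^\infty k'q\,ds=\int_0^\infty kq'\,ds=-\big((k*v')(t_0),\phi\big)-\lambda^\alpha\|\phi\|^2 .
\end{equation}
Now \eqref{super} at $t=t_0$, together with \eqref{time} and \eqref{neg}, gives $0\le(M-\lambda^\alpha)\|\phi\|^2$. Hence $\phi=0$.
\end{proof}

\section{Proofs of the main results}\label{sec4}

The theorem reduces to the lemma by one convolution.

\begin{proof}[Proof of Theorem \ref{t1}]
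For $\eps>0$, choose $\rho_\eps\in C_0^\infty(0,\eps)$ with $\rho_\eps\ge0$ and $\int\rho_\eps\,dt=1$. Since $\rho_\eps'*1=\rho_\eps$, the function
$$
v=\rho_\eps*u=\rho_\eps'*(1*u),
$$
extended by zero to $t<0$, is smooth on $(-\infty,T]$ with values in $H^1_0(\Omega)$, and $v'=\rho_\eps'*u$. Convolving \eqref{weak} with $\rho_\eps'$, we get
$$
k*v'+Av=\rho_\eps*F+(\rho_\eps*k)\,a\qquad\text{on }[0,T].
$$
For each $t$, the right-hand side is a non-negative element of $L^2(\Omega)$. Thus $\rho_\eps*u\ge0$ by Lemma \ref{l1}. As $\eps\to0$, we have $\rho_\eps*u\to u$ in $L^1(0,T;L^2(\Omega))$, and therefore $u\ge0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Subtracting the identities \eqref{weak} for $u$ and $\tilde u$, we see that $u-\tilde u$ is a weak solution with the coefficient $c$, the initial value $a-\tilde a\ge0$, and the source
$$
F-\tilde F+(c-\tilde c)\tilde u\in L^1(0,T;L^2(\Omega)).
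$$
This source is non-negative: in case (i) the last term vanishes, and in case (ii) we have $\tilde u\ge0$ by Theorem \ref{t1}. Applying Theorem \ref{t1} to $u-\tilde u$ completes the proof.
\end{proof}

\section{Conclusions and remarks}\label{sec5}

We have obtained the maximum principle of \cite{LY} directly from the equation, by one mollification, one use of the Cauchy--Schwarz inequality, and one integration by parts. The case $c\le0$ is not treated separately, since $c$ only affects the choice of $\lambda$. The data and the kernel are not approximated, and no earlier maximum principle or positivity theorem is invoked.

The proof uses so little about $k$ and $A$ that it also covers the two extensions indicated at the end of \cite{LY}. We record them to show the scope of the argument; for other proofs of results of this type see \cite{VZ17}, \cite{K}, and \cite{BL}.

First, $k$ in \eqref{weak} may be any non-negative, non-increasing function in $C^1(0,\infty)\cap L^1(0,1)$ with $k(0+)=\infty$. Indeed, $sk(s)\le\int_0^sk(r)\,dr\to0$ as $s\to0$, so the boundary terms in \eqref{time} still vanish. The number $\lambda^\alpha$ is replaced by $\int_0^\infty k(s/\lambda)e^{-s}\,ds$, which exceeds $M$ for large $\lambda$ by monotone convergence. This includes multi-term and distributed-order derivatives with non-negative weights that are independent of $x$ and $t$.

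Second, consider the system
$$
\fdif u=\Delta u+P(x)u+F,\qquad u=(u_1,\dots,u_N),
$$
where the matrix $P=(p_{ij})$ is bounded and measurable and $p_{ij}\ge0$ for $i\ne j$. Let $A=-\Delta-P$, and take the negative part $w^-$ and the positive part $w^+=w+w^-$ componentwise. Since $w_i^+w_i^-=0$, we have $(Pw^+,w^-)\ge0$, and so
$$
\langle Aw,w^-\rangle=-\|\nabla w^-\|^2-(Pw^+,w^-)+(Pw^-,w^-)\le M\|w^-\|^2,
$$
where $M$ is a bound for the operator norm of $P(x)$. This estimate takes the place of \eqref{neg}, and the rest of the proof is unchanged. Thus non-negative data make every component of $u$ non-negative.

The one essential restriction is that $A$ must commute with the mollifier. Coefficients that depend on $t$, which are excluded in \cite{LY} but allowed in \cite{VZ17} and \cite{K}, are therefore not covered by the argument as it stands.

\end{document}
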